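\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\define}[1]{{\bf \boldmath{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Counting Resistors in Multiport Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Seen through $n$ pairs of terminals, a network of resistors is described by a symmetric $n \times n$ matrix. This matrix has $n(n+1)/2$ independent entries, and Biorci conjectured that whenever it can be realized without transformers, it can be realized with at most $n(n+1)/2$ resistors. We show that this fails for $n = 210$ and for every $n \ge 226$. In fact there is a nonempty open set of realizable matrices that need $n^2 - O(n^{3/2})$ resistors, asymptotically twice the conjectured number. The bound allows any number of internal nodes and any sharing of terminals between ports, and it is asymptotically within a factor $3/2$ of the classical upper bound. Our examples come from a long path carrying two copies of a dense graph of weak resistors. A second-order positivity argument shows that every realization must imitate both copies, and a transcendence degree argument shows that it must use separate resistors for each.
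\end{abstract}

\section{Introduction}

In 1952, Tellegen \cite{Te} worked out how a box of resistors can behave when it is accessed through three pairs of terminals, or `ports'. The voltages across the ports are related to the currents through them by a symmetric $3 \times 3$ matrix. He determined which matrices occur, and showed that each can be built from at most six resistors, one for each independent entry. Wang and Chen \cite{WC} give a modern account and study when fewer will do.

For more ports the problem is much harder. Cederbaum \cite{Ce} found necessary conditions on the matrix, and Slepian and Weinberg \cite{SW} gave a construction for all diagonally dominant admittance matrices. However, no comparably simple description of the realizable matrices is known when $n \ge 4$. Weinberg \cite{We} discusses the problem from the viewpoint of matroids. The difficulty is that the matrix records only the voltage across each port. It says nothing directly about the voltage between one port and another, or even about which ports share terminals.

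Even without knowing which matrices are realizable, we can ask how large their realizations need to be. Let $r(n)$ be the least number such that every realizable positive definite $n \times n$ matrix has a realization with at most $r(n)$ resistors. Counting parameters gives $r(n) \ge n(n+1)/2$, and Biorci conjectured that $n(n+1)/2$ resistors always suffice. His conjecture is discussed by Naidu, Reddy and Thulasiraman \cite{NRT}, who used linear programming to obtain an upper bound. In the worst case their argument gives $r(n) \le (3n^2-n)/2$. To our knowledge neither bound has been improved since.

Here we double the lower bound.

\begin{theorem}
\label{thm:main}
Let $k \ge 2$ and $m \ge 1$, and put $n = k(m+7)+10$. There is a nonempty open set of positive definite $n \times n$ matrices, all of them realizable, none of which can be realized with fewer than $k(k-1)m^2$ resistors.
\end{theorem}

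\begin{corollary}
\label{cor:main}
We have $r(n) > n(n+1)/2$ for $n = 210$ and for all $n \ge 226$, so Biorci's conjecture is false. Moreover,
\[  r(n) \ge n^2 - O(n^{3/2}). \]
\end{corollary}

Since the set in Theorem \ref{thm:main} is open, it contains matrices with rational entries. Since its elements are invertible, it makes no difference whether we speak of impedance or admittance matrices.

How can a matrix demand more resistors than it has entries? If we allowed negative resistors, a network with too many elements could typically be deformed, keeping its matrix fixed, until one of them disappeared. With positive resistors such a deformation can be blocked. Our networks have two identical halves, and to first order one can move conductance from either half to the other without changing the matrix. To second order, however, such a move increases a certain linear function of the admittance matrix, and this increase could only be cancelled by negative resistors. So both halves must stay.

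Networks with two matching halves are familiar from the classical realization of dominant matrices \cite{SW}. Our work lies in choosing the ports so that no realization can avoid this duplication.

\subsubsection*{Plan of the paper}

In Section \ref{sec:networks} we recall what we need about networks and multiports, including the upper bound on $r(n)$. In Section \ref{sec:path} we place ports on a path in such a way that the impedance matrix determines the effective resistance between any two terminals. In Section \ref{sec:perturb} we add weak resistors to this path, and find first-order and second-order conditions obeyed by all realizations of the resulting matrices. In Section \ref{sec:twin} we construct examples where these conditions have only one solution. In Section \ref{sec:count} we turn this uniqueness into a count of resistors, proving Theorem \ref{thm:main} and Corollary \ref{cor:main}. Appendix \ref{sec:limits} proves a lemma on limits of networks.

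\section{Networks and multiports}
\label{sec:networks}

We begin with the resistors themselves.

\begin{definition}
A \define{network} is a finite graph, with parallel edges and loops allowed, in which each edge $e$ has a \define{conductance} $c_e > 0$. We call the vertices \define{nodes} and the edges \define{resistors}.
\end{definition}

For a real function $f$ on the nodes, write $\nabla_e f$ for the difference of its values at the ends of $e$, taken in some fixed order. The \define{energy} of the network is the symmetric bilinear form
\[  E(f,\tilde f) = \sum_e c_e \, \nabla_e f \, \nabla_e \tilde f , \]
and its \define{Laplacian} is given by $\Delta f(x) = E(f,\delta_x)$, where $\delta_x$ is the indicator function of the node $x$. Thus $\Delta f(x)$ is the current we must feed in at $x$ to maintain the potential $f$.

\begin{definition}
An \define{$n$-port} is a network with $n$ ordered pairs of nodes $(a_j,b_j)$, $0 \le j < n$, called \define{ports}. The nodes $a_j$ and $b_j$ are called \define{terminals}, and different ports may share terminals. The \define{behavior} of the $n$-port is the space of pairs $(V,I) \in \R^n \oplus \R^n$ for which some potential $f$ obeys
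\[  V_j = f(b_j) - f(a_j), \qquad \Delta f = \sum_j I_j (\delta_{b_j} - \delta_{a_j}). \]
The $n$-port \define{realizes} a matrix $Z$ if its behavior is $\{(ZI,I) : I \in \R^n\}$. A matrix is \define{realizable} if some $n$-port realizes it.
\end{definition}

Ideal wires are included, since we can identify the nodes they join. The symmetry of $E$ gives $V \cdot \tilde I = \tilde V \cdot I$ for any two elements of the behavior; see Baez and Fong \cite{BF} for the symplectic meaning of this fact. The behavior therefore has dimension at most $n$. So, to check that an $n$-port realizes $Z$, it is enough to check that its behavior contains every pair $(ZI,I)$. Note also that \define{reversing} all the ports, that is, exchanging $a_j$ and $b_j$ for every $j$, does not change the behavior.

We use some standard facts about connected networks \cite[Ch.\ 2]{LP}. If $\Delta f = \delta_b - \delta_a$, then $f$ attains its minimum at $a$ and its maximum at $b$, and $f(b)-f(a)$ is the \define{effective resistance} $R(a,b)$. If every path from $a$ to $b$ meets $x$, then $R(a,b) = R(a,x) + R(x,b)$. A connected $n$-port realizes the matrix
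\begin{equation}
\label{eq:Z}
 Z_{ij} = \tfrac12 \bigl( R(a_i,b_j) + R(b_i,a_j) - R(a_i,a_j) - R(b_i,b_j) \bigr).
\end{equation}
If the pairs $\{a_j,b_j\}$ are the edges of a forest, this matrix is positive definite, and
\begin{equation}
\label{eq:min}
 V \cdot Z^{-1} V = \min \{ E(f,f) : \; f(b_j) - f(a_j) = V_j \text{ for all } j \}.
\end{equation}

Next we recall how to eliminate internal nodes. A \define{weighting} of a finite set $X$ assigns a real number $g_{xy} = g_{yx}$ to each pair of distinct elements. It gives a bilinear form
\[  E_g(f,\tilde f) = \sum_{\{x,y\}} g_{xy} \bigl(f(x)-f(y)\bigr)\bigl(\tilde f(x) - \tilde f(y)\bigr). \]
A nonnegative weighting can be seen as a network with node set $X$.

\begin{definition}
Consider a connected $n$-port with set of terminals $X$. For $x \in X$, let $u_x$ be the potential that equals $\delta_x$ on $X$ and has $\Delta u_x = 0$ off $X$. The \define{mesh} of the $n$-port is the weighting $\mu_{xy} = -E(u_x,u_y)$ of $X$.
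\end{definition}

The mesh is nonnegative, and $E_\mu(f,f)$ is the least energy of an extension of $f$ from $X$ to all nodes. So the mesh has the same behavior as the original network, and the same effective resistances between terminals. It may have many more resistors, however. To count the original resistors we need to know how the mesh depends on them.

\begin{lemma}
\label{lem:mesh}
Fix the graph and ports of a connected $n$-port, and regard its mesh as a function of the conductances.
\begin{enumerate}
\item Each $\mu_{xy}$ is identically zero, or is a ratio of nonzero polynomials with nonnegative integer coefficients.
\item For each resistor $e$ and distinct terminals $x,y,z,w$ we have
\[ \frac{\partial \mu_{xy}}{\partial c_e} \, \frac{\partial \mu_{zw}}{\partial c_e}
 = \frac{\partial \mu_{xz}}{\partial c_e} \, \frac{\partial \mu_{yw}}{\partial c_e} . \]
\end{enumerate}
\end{lemma}

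\begin{proof}
We can compute the mesh by discarding loops, merging parallel resistors, and removing internal nodes one at a time. By the star--mesh formula, removing $v$ adds $c_{xv}c_{yv}/\sum_z c_{zv}$ to the conductance between $x$ and $y$. No subtraction occurs, which proves the first claim.

For the second, note that $\partial u_x/\partial c_e$ vanishes on $X$, so it is orthogonal to $u_y$ with respect to $E$. Hence $\partial \mu_{xy}/\partial c_e = -\nabla_e u_x \nabla_e u_y$, and the identity follows.
\end{proof}

We also need to let conductances degenerate. Call a sequence of $n$-ports $N_\nu$ \define{convergent} if they all have the same graph and ports, and each conductance converges in $[0,\infty]$. Its \define{limit} is obtained by deleting the resistors whose conductances tend to $0$, contracting those whose conductances tend to $\infty$, and giving the others their limiting conductances.

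\begin{lemma}
\label{lem:limit}
Suppose $N_\nu$ is a convergent sequence of $n$-ports with limit $N$.
\begin{enumerate}
\item If $N_\nu$ realizes $Z_\nu$ and $Z_\nu \to Z$, then $N$ realizes $Z$.
\item If the images of two nodes lie in the same component of $N$, their effective resistance in $N_\nu$ tends to the effective resistance of their images in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix \ref{sec:limits}.
\end{proof}

For comparison with our lower bound, we include the upper bound of Naidu, Reddy and Thulasiraman \cite{NRT}.

\begin{proposition}
\label{prop:upper}
We have $r(n) \le (3n^2-n)/2$.
\end{proposition}

\begin{proof}
Take a realization of a positive definite matrix. Each port lies in a single component, so we may make the network connected by gluing its components at one node. Replace it by its mesh $\mu$, which has $t \le 2n$ nodes. The potentials $f_1, \dots, f_n$ produced by unit currents at the individual ports are linearly independent modulo constants. Extend them to a basis $f_1, \dots, f_{t-1}$ of all potentials modulo constants.

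The numbers $E_\mu(f_i,f_j)$ with $i \le n$ and $i \le j$ determine $\Delta f_1, \dots, \Delta f_n$, and thus the behavior. They are linear in $\mu$, and there are at most $n(n+1)/2 + n(n-1)$ of them. By Carath\'eodory's theorem for cones, some nonnegative weighting with at most that many nonzero entries gives the same numbers.
\end{proof}

\section{Ports on a path}
\label{sec:path}

A matrix usually has many realizations that look nothing alike. To prove a lower bound we need control over all of them, so we start from a matrix that has essentially only one.

Fix $n \ge 3$ and let $X = \{0,1,\dots,2n-1\}$. Call the pairs $\{x,x+1\}$ \define{path edges}, and let $p$ be the weighting that equals $1$ on path edges and $0$ elsewhere. Partition $X$ into ports $(a_j,b_j)$ with $a_j < b_j$, and let $J_j$ be the real interval $[a_j,b_j]$. We say two intervals \define{cross} if they overlap in positive length and neither contains the other.

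\begin{definition}
Such a system of ports is \define{linked} if $J_0 = [0,2n-1]$ and the graph on $\{1,\dots,n-1\}$ that joins $i$ to $j$ when $J_i$ crosses $J_j$ is connected.
\end{definition}

From now on we assume the ports are linked. A unit current at port $j$ produces the \define{ramp} potential
\[  \rho_j(x) = |J_j \cap [0,x]| , \]
where $|\cdot|$ denotes length. Thus $p$ realizes the matrix $Z^0_{ij} = |J_i \cap J_j|$.

There is one obvious ambiguity. The first and last path edges are both in series with port $0$, so we could move resistance from one to the other. We remove this ambiguity by hand.

\begin{definition}
An $n$-port is \define{padded} if the terminals $a_0$ and $b_0$ belong to no other port, and each meets exactly one resistor, which has conductance $1$.
\end{definition}

\begin{proposition}
\label{prop:rigid}
Suppose a padded $n$-port realizes $Z^0$. Then its $2n$ terminals are distinct and lie in one component. After reversing all its ports if necessary, and naming each terminal by the corresponding element of $X$, we have $R(x,y) = |x-y|$ for all $x,y \in X$.
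\end{proposition}

\begin{proof}
In this proof $a_j$ and $b_j$ denote the terminals of the given $n$-port. Since $Z^0_{0j} > 0$ for all $j$, they lie in one component, and we ignore the other components.

Let $f$ be the potential of a unit current at port $j$. It has its minimum at $a_j$ and its maximum at $b_j$. Since $Z^0_{0j} = Z^0_{jj}$, it also has its minimum at $a_0$ and its maximum at $b_0$. On any path from $a_0$ to $b_0$, consider the last node where $f$ is minimal. There $\Delta f < 0$, so this node is $a_j$. Likewise the first node where $f$ is maximal is $b_j$.

So, every path from $a_0$ to $b_0$ meets every terminal. Fix one such path without repeated nodes. If a terminal $x$ comes before a terminal $y$ on it, then every path from $a_0$ to $y$ meets $x$. Writing $\ell(x) = R(a_0,x)$, we obtain
\[  R(x,y) = |\ell(x) - \ell(y)| \]
for all terminals $x,y$. Equation \eqref{eq:Z} now gives $\ell(b_j) - \ell(a_j) = Z^0_{0j} > 0$, and shows that the intervals $K_j = [\ell(a_j),\ell(b_j)]$ obey
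\[  |K_i \cap K_j| = |J_i \cap J_j| \quad \text{for all } i,j. \]

We recover the intervals from these numbers as in the work of Fulkerson and Gross \cite{FG}. The numbers tell us which pairs cross. If $K_i$ crosses $K_j$, its position relative to $K_j$ is determined once we know on which side it sticks out. If two different intervals $K_i$ and $K_l$ both cross $K_j$, they stick out on the same side exactly when
\[  |K_i \cap K_l| > \min(|K_i \cap K_j|, |K_l \cap K_j|). \]
Reversing all ports reflects all the intervals, so we may assume that one crossing pair $K_i, K_j$ is ordered in the same way as $J_i, J_j$. Since the ports are linked, we can then place the other intervals one at a time. We find that $K_j = J_j + t$ for a single number $t$ and all $j \ge 1$.

Finally, the intervals $J_j$ with $j \ge 1$ have $1$ and $2n-2$ among their endpoints. Since the $n$-port is padded and $\ell(b_0) = 2n-1$, the corresponding intervals $K_j$ lie in $[1,2n-2]$. Thus $t = 0$.
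\end{proof}

\section{Perturbing the path}
\label{sec:perturb}

We now add weak resistors to the path. To describe their effect, we split potentials into those the ports can produce and those the ports cannot see. Writing $\Delta_p$ for the Laplacian of the path, let
\begin{align*}
 S &= \{ f \in \R^X : \; \Delta_p f(a_j) + \Delta_p f(b_j) = 0 \text{ for all } j \}, \\
 H &= \{ h \in \R^X : \; h(0) = 0, \; h(a_j) = h(b_j) \text{ for all } j \}.
\end{align*}
The space $S$ is spanned by the constants and the ramps $\rho_j$. The form $E_p$ is positive definite on $H$, and $S$ is the orthogonal complement of $H$, so $\R^X = S \oplus H$. Fix a basis $h_1, \dots, h_{n-1}$ of $H$ that is orthonormal for $E_p$.

Suppose $g$ is small and $p+g$ is nonnegative. By Equation \eqref{eq:min}, knowing the matrix realized by $p+g$ is the same as knowing the symmetric bilinear form $Y_g$ on $S$ with
\[  Y_g(f,f) = \min_{h \in H} E_{p+g}(f+h,f+h). \]
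For $f \in S$ we have $E_{p+g}(f,h_l) = E_g(f,h_l)$, while the matrix $E_{p+g}(h_l,h_{l'})$ is the identity plus $O(\|g\|)$. Completing the square gives
\begin{equation}
\label{eq:expand}
 Y_g(f,\tilde f) = E_p(f,\tilde f) + E_g(f,\tilde f) - \sum_l E_g(f,h_l) E_g(\tilde f,h_l) + O(\|g\|^3).
\end{equation}

A perturbation cannot subtract conductance where there is none. Together with padding, this leads to the following sign conditions.

\begin{definition}
A weighting $g$ of $X$ is \define{admissible} if $g_{xy} \ge 0$ whenever $|x-y| \ge 2$, and $g \le 0$ on the first and last path edges.
\end{definition}

\begin{lemma}
\label{lem:pointed}
If $g$ is admissible and $E_g$ vanishes on $S \times S$, then $g = 0$.
\end{lemma}

\begin{proof}
For $j \ge 1$ the functions $\rho_j$ and $\rho_0 - \rho_j$ are nondecreasing, and there is no path edge along which both increase. Thus every term in the sum $E_g(\rho_j, \rho_0 - \rho_j)$ is nonnegative, and so every term is zero. If $y - x \ge 2$, then $x+1$ is a terminal of some port $j \ge 1$, and both functions increase strictly from $x$ to $y$. Hence $g_{xy} = 0$.

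So $g$ is supported on path edges. Put $G(x) = \sum_{y<x} g_{y,y+1}$. The equation $E_g(\rho_j,\rho_j) = 0$ says that $G(a_j) = G(b_j)$. If $a_i < a_j < b_i < b_j$, the equation $E_g(\rho_i,\rho_j) = 0$ says that $G(a_j) = G(b_i)$. Since the ports are linked, $G$ is constant on $\{1,\dots,2n-2\}$. Thus only the first and last path edges can have nonzero weights. These weights are nonpositive and sum to $E_g(\rho_0,\rho_0) = 0$, so they vanish too.
\end{proof}

To reach the quadratic term in Equation \eqref{eq:expand}, we use Lagrange multipliers, as in the usual second-order test for a constrained minimum.

\begin{definition}
Given $W = \sum_\alpha f_\alpha \otimes \tilde f_\alpha \in S \otimes S$, put
\begin{align*}
 W(x,y) &= \sum_\alpha \bigl(f_\alpha(x) - f_\alpha(y)\bigr)\bigl(\tilde f_\alpha(x) - \tilde f_\alpha(y)\bigr), \\
 Q_W(g) &= - \sum_\alpha \sum_l E_g(f_\alpha,h_l) \, E_g(\tilde f_\alpha,h_l).
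\end{align*}
We call $W$ a \define{certificate} for a weighting $\gamma$ if $W(x,y) \ge 0$ for all pairs, with equality on path edges and wherever $\gamma_{xy} \ne 0$.
\end{definition}

\begin{proposition}
\label{prop:second}
Let $\gamma$ be a nonnegative weighting of $X$, and let $Z(\epsilon)$ be the matrix realized by $p + \epsilon \gamma$. Suppose $N_\nu$ is a convergent sequence of connected padded $n$-ports realizing $Z(\epsilon_\nu)$, where $\epsilon_\nu > 0$ and $\epsilon_\nu \to 0$. Then, after reversing all ports if necessary, the terminals of $N_\nu$ can be identified with $X$, and its mesh is $p + \epsilon_\nu g_\nu$ for a bounded sequence $g_\nu$. Every limit point $g$ of this sequence has the following properties:
\begin{enumerate}
\item $g$ is admissible, and $E_g = E_\gamma$ on $S \times S$;
\item if $W$ is a certificate for $\gamma$, then $g_{xy} = 0$ whenever $W(x,y) > 0$;
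\item if $W$ is a certificate for $\gamma$, then $Q_W(g) \le Q_W(\gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The limit of $N_\nu$ is padded, and by Lemma \ref{lem:limit} it realizes $Z^0$. Apply Proposition \ref{prop:rigid} to it, reversing the ports if necessary. It follows that the terminals of $N_\nu$ are distinct, and by Lemma \ref{lem:limit} their effective resistances tend to $|x-y|$. The Laplacian of a mesh, with the row and column of node $0$ deleted, is the inverse of the matrix $\frac12(R(0,x) + R(0,y) - R(x,y))$. So the mesh of $N_\nu$ is $p + d_\nu$ with $d_\nu \to 0$.

The mesh is nonnegative. Its total conductance at the node $0$ is the least energy of an extension of $\delta_0$, and this is at most $1$ because $N_\nu$ is padded. The same holds at the node $2n-1$. Thus $d_\nu$ is admissible.

The admissible weightings form a closed cone. By Lemma \ref{lem:pointed} and compactness, on this cone $\|g\|$ is bounded by a constant times the norm of $E_g$ restricted to $S \times S$. Since $Y_{d_\nu} = Y_{\epsilon_\nu \gamma}$, Equation \eqref{eq:expand} gives
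\[  E_{d_\nu} = \epsilon_\nu E_\gamma + O(\|d_\nu\|^2 + \epsilon_\nu^2) \quad \text{on } S \times S. \]
Hence $\|d_\nu\| = O(\epsilon_\nu + \|d_\nu\|^2)$, so $g_\nu = d_\nu/\epsilon_\nu$ is bounded. Dividing by $\epsilon_\nu$ and passing to the limit gives the first property.

Now evaluate the equation $Y_{d_\nu} = Y_{\epsilon_\nu \gamma}$ on the tensor $W$. Since $\sum \gamma_{xy} W(x,y) = 0$, Equation \eqref{eq:expand} gives
\[  \frac{1}{\epsilon_\nu} \sum_{\{x,y\}} (g_\nu)_{xy} W(x,y) + Q_W(g_\nu) = Q_W(\gamma) + O(\epsilon_\nu). \]
Every term of the sum is nonnegative, and $Q_W(g_\nu)$ is bounded. So each term is $O(\epsilon_\nu)$, which gives the second property. Dropping the sum gives the third.
\end{proof}

\section{Twin networks}
\label{sec:twin}

Our next task is to choose the ports and the weighting $\gamma$ so that the three properties above force $g = \gamma$. Fix $k \ge 2$ and $m \ge 1$.

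The path consists of a first node, a \define{left half}, a \define{right half}, and a last node, in this order. The right half is a translate of the left half, and we write $x'$ for the translate of $x$. The left half is divided into consecutive \define{blocks} $B_0, B_1, \dots, B_{2k+2}$. The blocks $B_2, B_4, \dots, B_{2k}$ have $m+4$ nodes each, and the others have $3$ nodes each. The first and last nodes of a block are its \define{ends}, and the rest are \define{main nodes}. For $1 \le i \le k$, the middle $m$ nodes of $B_{2i}$ form the \define{window} $A_i$.

For example, here is the left half when $k = 2$ and $m = 3$, with the ends drawn in white:
\[
\underbrace{{\circ}{\bullet}{\circ}}_{B_0} \;\;
\underbrace{{\circ}{\bullet}{\circ}}_{B_1} \;\;
\underbrace{{\circ}{\bullet}\overbrace{{\bullet}{\bullet}{\bullet}}^{A_1}{\bullet}{\circ}}_{B_2} \;\;
\underbrace{{\circ}{\bullet}{\circ}}_{B_3} \;\;
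\underbrace{{\circ}{\bullet}\overbrace{{\bullet}{\bullet}{\bullet}}^{A_2}{\bullet}{\circ}}_{B_4} \;\;
\underbrace{{\circ}{\bullet}{\circ}}_{B_5} \;\;
\underbrace{{\circ}{\bullet}{\circ}}_{B_6}
\]

There are three kinds of ports:
\begin{itemize}
\item port $0$, which joins the first and last nodes of the path;
\item a \define{main port} $(x,x')$ for each main node $x$ of the left half;
\item a \define{block port} joining the two ends of each block, in each half.
\end{itemize}
There are $k(m+2) + k + 3$ main ports and $2(2k+3)$ block ports, so
\[  n = k(m+7) + 10. \]
Any two main ports cross, and each block port crosses a main port. Thus the ports are linked.

\begin{definition}
A \define{twin weighting} is a weighting $\gamma$ such that $\gamma_{xy} = \gamma_{x'y'} > 0$ whenever $x \in A_i$ and $y \in A_j$ with $i \ne j$, while $\gamma$ vanishes on all other pairs.
\end{definition}

We need some functions in $S$. Let $\sigma_i$ be the ramp of the block port of $B_i$, rescaled to rise from $0$ to $1$, and let $\sigma_i'$ be the corresponding function for the right half. If $z$ is a main node in $B_1 \cup \cdots \cup B_{2k+1}$, let $\eta_z$ be the function that equals $1$ at $z$, vanishes at and beyond the nearest main node on either side, and is affine in between. Let $\eta_z'$ be its translate to the right half, and put
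\[  \phi_z = \eta_z - \eta'_z . \]
Since $\Delta_p \eta_z$ is supported on main nodes, $\phi_z$ lies in $S$. If $z$ is in a window then both its neighbors are main nodes, so $\phi_z = \delta_z - \delta_{z'}$.

We build our certificate from the function $D(t) = t^2 - |t|$. This is nonnegative on the integers and vanishes at $0$ and $\pm 1$. Put
\[  W = -\frac12 \sum_{i=1}^k \; \sum_{x,y \in A_i} D(x-y) \, \phi_x \otimes \phi_y \; + \; m^2 \, \sigma_{2k+2} \otimes \sigma'_0 . \]
Call a node of either half \define{inner} if it is not the first or last node of that half.

\begin{lemma}
\label{lem:cert}
The tensor $W$ is a certificate for every twin weighting. Moreover, $W(x,y') > 0$ for all inner nodes $x,y$ of the left half.
\end{lemma}

\begin{proof}
If $x$ and $y$ lie in the same window, the first term of $W$ contributes $D(x-y)$ to $W(x,y)$ and $W(x',y')$, and $-D(x-y)$ to $W(x,y')$. Since $D(0) = 0$, it contributes nothing to any other pair.

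The second term contributes a nonnegative amount to every pair, because $\sigma_{2k+2}$ and $\sigma_0'$ are nondecreasing. It contributes nothing to path edges or to pairs within one half. For $x,y$ in the left half it contributes $m^2(1 - \sigma_{2k+2}(x))\sigma_0'(y')$ to $W(x,y')$. This is positive when $x$ and $y$ are inner, and it equals $m^2$ when they lie in windows.

Both claims now follow, since $D(\pm 1) = 0$ and $0 \le D(x-y) < m^2$ within a window.
\end{proof}

We can now see how much freedom is left at first order. One can only move conductance between the two halves, and the amounts moved must have vanishing mass and first moment on each window.

\begin{lemma}
\label{lem:first}
Let $\gamma$ be a twin weighting. Suppose $g$ is admissible, $E_g = E_\gamma$ on $S \times S$, and $g_{xy'} = 0$ for all inner nodes $x,y$ of the left half. Then $g = \gamma + \omega$, where $\omega$ vanishes wherever $\gamma$ does, $\omega_{x'y'} = -\omega_{xy}$, and
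\begin{equation}
\label{eq:moments}
 \sum_{x \in A_i} \omega_{xy} = \sum_{x \in A_i} x \, \omega_{xy} = 0 \qquad \text{for } y \in A_j, \; j \ne i.
\end{equation}
\end{lemma}

\begin{proof}
We repeatedly use the fact that if $f$ and $\tilde f$ have disjoint supports, then
\[  E_g(f,\tilde f) = -\sum_{x,y} g_{xy} f(x) \tilde f(y). \]
All the functions to which we apply this are supported on inner nodes, so terms joining the two halves drop out.

First let $y$ lie in a window. Let $z$ be a main node of $B_1 \cup \cdots \cup B_{2k+1}$ that is not in a window and is not adjacent to $y$. The equation $E_g(\phi_y,\phi_z) = E_\gamma(\phi_y,\phi_z)$ says that
\[  \sum_x \eta_z(x) (g_{xy} + g_{x'y'}) = 0. \]
The support of $\eta_z$ consists of $z$ and some ends of blocks, none of them adjacent to $y$. So all the weights appearing here are nonnegative, and thus zero. Every end of $B_1, \dots, B_{2k+1}$ lies in the support of $\eta_z$ for the main node $z$ of some odd-numbered block. We conclude that
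\begin{equation}
\label{eq:gap}
 g_{xy} = 0 \quad \text{if } x \in B_1 \cup \cdots \cup B_{2k+1} \text{ is in no window and } |x-y| \ge 2.
\end{equation}

Next let $x$ and $y$ lie in different windows. Testing on $\phi_x$ and $\phi_y$ gives $g_{xy} + g_{x'y'} = 2\gamma_{xy}$. Define $\omega$ to be $g - \gamma$ on the support of $\gamma$ and zero elsewhere. Then $\omega_{x'y'} = -\omega_{xy}$.

Now let $y \in A_j$ and $i \ne j$, and let $q$ be either $\sigma_{2i-1} - \sigma_{2i+1}$ or $\sigma_{2i} - \sigma_{2i+1}$. This function is supported in $B_{2i-1} \cup B_{2i} \cup B_{2i+1}$, which contains neither $y$ nor its neighbors. Testing on $q$ and $\phi_y$, and using Equation \eqref{eq:gap}, we get
\[  \sum_{x \in A_i} q(x) \, \omega_{xy} = 0. \]
On $A_i$ the first choice of $q$ equals $1$, and the second is affine and nonconstant. This proves Equation \eqref{eq:moments}.

It remains to show that $g = \gamma + \omega$. Given $f \in S$, put $s(x) = f(x) + f(x')$ and $t(x) = f(x) - f(x')$. By the definition of $S$, the second difference of $s$ vanishes at each main node, so $s$ is affine on each window. Summing over nodes in the windows, we find
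\begin{align*}
 E_\omega(f,f) &= \sum_{\{x,y\}} \omega_{xy} \bigl(s(x) - s(y)\bigr)\bigl(t(x) - t(y)\bigr) \\
 &= \sum_y t(y) \sum_x \omega_{xy} \bigl(s(y) - s(x)\bigr),
\end{align*}
which is zero by Equation \eqref{eq:moments}. So $E_{g - \gamma - \omega}$ vanishes on $S \times S$. But $g - \gamma - \omega$ is obtained from $g$ by setting some weights to zero, so it is admissible. By Lemma \ref{lem:pointed}, it is zero.
\end{proof}

For large $m$, Equation \eqref{eq:moments} has a great many solutions. The second-order condition rules out all but one.

\begin{proposition}
\label{prop:unique}
If $\gamma$ is a twin weighting, then in Proposition \ref{prop:second} the mesh of $N_\nu$ is $p + \epsilon_\nu \gamma + o(\epsilon_\nu)$.
\end{proposition}

\begin{proof}
We must show that every limit point $g$ of the bounded sequence $g_\nu$ equals $\gamma$. By Proposition \ref{prop:second} and Lemmas \ref{lem:cert} and \ref{lem:first}, we have $g = \gamma + \omega$ with $\omega$ as above, and $Q_W(g) \le Q_W(\gamma)$.

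Let us compute $Q_W(g)$. The function $\sigma_0'$ takes equal values on every pair in the support of $g$, so the second term of $W$ contributes nothing. Any $h \in H$ has $h(y) = h(y')$ for all main nodes $y$. Thus, for $x$ in a window,
\[  E_g(\phi_x,h) = \sum_y (g_{xy} - g_{x'y'})\bigl(h(x) - h(y)\bigr) = -2 \sum_y \omega_{xy} h(y), \]
where $y$ ranges over the other windows and the last step uses Equation \eqref{eq:moments}. Call this number $\kappa_h(x)$. Then
\[  Q_W(g) = \frac12 \sum_l \sum_i \sum_{x,y \in A_i} D(x-y) \, \kappa_{h_l}(x) \, \kappa_{h_l}(y). \]
The same calculation with $\omega = 0$ shows that $Q_W(\gamma) = 0$.

By Equation \eqref{eq:moments}, each function $\kappa = \kappa_h$ obeys $\sum \kappa(x) = \sum x \, \kappa(x) = 0$ on every window. It follows that
\[  \sum_{x,y \in A_i} (x-y)^2 \kappa(x) \kappa(y) = 0 . \]
Since $|x-y|$ counts the path edges that separate $x$ from $y$, it also follows that
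\[  \sum_{x,y \in A_i} |x-y| \, \kappa(x)\kappa(y) = -2 \sum_{z \in A_i} \Bigl( \sum_{x \in A_i, \, x \le z} \kappa(x) \Bigr)^2 . \]
Therefore
\[  Q_W(g) = \sum_l \sum_i \sum_{z \in A_i} \Bigl( \sum_{x \in A_i, \, x \le z} \kappa_{h_l}(x) \Bigr)^2 . \]
As $Q_W(g) \le 0$, all these partial sums vanish. So $\kappa_h = 0$ for each basis vector, and hence for every $h \in H$. Taking $h = \delta_y + \delta_{y'}$ gives $\omega_{xy} = 0$.
\end{proof}

\section{Counting resistors}
\label{sec:count}

We now know that for small $\epsilon$, the mesh of a realization has many nonzero weights. This alone does not bound the number of resistors: a star with $t$ resistors has a mesh with $t(t-1)/2$ of them. To rule out such savings we choose $\gamma$ generically. Put
\[  M = k(k-1)m^2, \]
and fix a twin weighting whose $M/2$ nonzero weights in the left half are algebraically independent over $\Q$. We should then expect each half to need $M/2$ resistors. The remaining danger is that the same resistors might serve both halves, since the two halves carry the same numbers.

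First we remove the padding. Delete the first and last nodes of the network $p + \epsilon\gamma$, and move port $0$ to the pair $(1,2n-2)$. The result is connected and its ports form a forest, so it realizes a positive definite matrix $\widetilde Z(\epsilon)$. This is simply $Z(\epsilon)$ with $2$ subtracted from the $(0,0)$ entry. Conversely, given any realization of $\widetilde Z(\epsilon)$, we get a padded realization of $Z(\epsilon)$ by attaching a new unit resistor at each terminal of port $0$ and moving that port to their free ends.

We use three standard facts from real algebraic geometry \cite{BPR,vdD}. A semialgebraic subset of $\R$ is a finite union of points and intervals. A coordinate projection of a semialgebraic set has a semialgebraic image, over which it has a semialgebraic section. And a positive semialgebraic function on an interval $(0,\epsilon_0)$ has the form $w \epsilon^\lambda(1 + o(1))$ as $\epsilon \to 0$, for some real $w > 0$ and rational $\lambda$.

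\begin{proposition}
\label{prop:count}
For all sufficiently small $\epsilon > 0$, every realization of $\widetilde Z(\epsilon)$ has at least $M$ resistors.
\end{proposition}

\begin{proof}
Suppose not. For small $\epsilon$ the entries $\widetilde Z_{0j}(\epsilon)$ are nonzero, so all terminals of a realization lie in one component, and we can discard the other components. There are finitely many connected graphs with $n$ ports and fewer than $M$ edges. So one of them realizes $\widetilde Z(\epsilon)$ for arbitrarily small $\epsilon$.

By the facts above, this graph realizes $\widetilde Z(\epsilon)$ for all small $\epsilon$, with conductances
\[  c_e(\epsilon) = w_e \epsilon^{\lambda_e}(1 + o(1)), \qquad w_e > 0 . \]
Pad it, giving the two new resistors $w_e = 1$ and $\lambda_e = 0$. Any sequence $\epsilon_\nu \to 0$ now gives a convergent sequence of connected padded $n$-ports realizing $Z(\epsilon_\nu)$. By Proposition \ref{prop:unique}, after reversing the ports if necessary, their meshes are $p + \epsilon_\nu \gamma + o(\epsilon_\nu)$.

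Next we let the leading coefficients vary. Give the same graph the conductances $c_e = t_e \epsilon^{\lambda_e}$, where the $t_e$ are arbitrary positive numbers. By Lemma \ref{lem:mesh}, each $\mu_{xy}$ that is not identically zero is a ratio of polynomials with nonnegative integer coefficients. In such a polynomial the terms of lowest order in $\epsilon$ cannot cancel. Keeping only these terms, we obtain a rational function $F_{xy}$ over $\Q$, finite and positive for all positive $t$, and an exponent $\theta_{xy}$ independent of $t$, such that
\begin{equation}
\label{eq:lead}
 \epsilon^{-\theta_{xy}} \mu_{xy} \to F_{xy}(t), \qquad
 \epsilon^{-\theta_{xy}} \, c_e \frac{\partial \mu_{xy}}{\partial c_e} \to t_e \frac{\partial F_{xy}}{\partial t_e}(t)
\end{equation}
as $\epsilon \to 0$. The first limit is unchanged if we multiply the conductances by factors tending to $1$. So, comparing with $c_e(\epsilon)$, we learn two things. If $\gamma_{xy} > 0$, then $\theta_{xy} = 1$ and $F_{xy}(w) = \gamma_{xy}$. And if $x$ and $z$ are nodes in windows, then $\mu_{xz'}$ is identically zero or has $\theta_{xz'} > 1$.

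Call a resistor $e$ \define{left} if $F_{xy}$ depends on $t_e$ for some $x,y$ in different windows. Call it \define{right} if $F_{z'v'}$ depends on $t_e$ for some $z,v$ in different windows. We claim that no resistor is both. Indeed, for any such $x,y,z,v$, Lemma \ref{lem:mesh} gives
\[ \frac{\partial \mu_{xy}}{\partial c_e} \, \frac{\partial \mu_{z'v'}}{\partial c_e}
 = \frac{\partial \mu_{xz'}}{\partial c_e} \, \frac{\partial \mu_{yv'}}{\partial c_e} . \]
Multiply by $c_e^2/\epsilon^2$ and let $\epsilon \to 0$. By Equation \eqref{eq:lead} the right side tends to zero, and we obtain
\[  \frac{\partial F_{xy}}{\partial t_e} \, \frac{\partial F_{z'v'}}{\partial t_e} = 0 \]
for all positive $t$. So one of these two rational functions is identically zero, proving the claim.

The $M/2$ numbers $\gamma_{xy} = F_{xy}(w)$ are algebraically independent, and they lie in the field generated over $\Q$ by the $w_e$ for left resistors $e$. The two padding resistors have $w_e = 1$, so they add nothing to this field. Hence at least $M/2$ of the original resistors are left. The same argument, applied to the numbers $\gamma_{x'y'}$, shows that at least $M/2$ of them are right. The original graph thus has at least $M$ resistors, a contradiction.
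\end{proof}

Finally, we pass from a single matrix to an open set.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\epsilon$ as in Proposition \ref{prop:count}. Ignoring isolated nodes that are not terminals, there are finitely many graphs with $n$ ports and fewer than $M$ edges. So any sequence of $n$-ports with fewer than $M$ resistors has a convergent subsequence, and by Lemma \ref{lem:limit} the matrices they realize form a closed set. Thus $\widetilde Z(\epsilon)$ has an open neighborhood $U$ of positive definite matrices, none realizable with fewer than $M$ resistors.

We must find an open set of realizable matrices inside $U$. Take the network defining $\widetilde Z(\epsilon)$ and add a small conductance between every pair of nodes, so that its matrix $Z$ stays in $U$. We can now vary its weighting in any direction $g$. Let $f_V$ be the minimizer in Equation \eqref{eq:min}. It is unique modulo constants, and depends linearly and injectively on $V$. The derivative of $V \cdot Z^{-1} V$ in the direction $g$ is $E_g(f_V,f_V)$. Every quadratic form on potentials modulo constants equals $E_g$ for some $g$, so the map from weightings to matrices is a submersion at this point. Its image therefore contains a neighborhood of $Z$.
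\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
With $k = 4$ and $m = 43$ we have $n = 210$ and
\[  M = 22188 > 22155 = 210 \cdot 211/2. \]
To treat other values of $n$, note that $r(n+1) \ge r(n)$. Indeed, if $Z$ is realizable then so is $Z \oplus (1)$, and forgetting the last port of any realization of $Z \oplus (1)$ gives a realization of $Z$.

For $n \ge 226$, take $k = 4$ and $m = \lfloor (n-38)/4 \rfloor$. This gives $r(n) \ge \frac34 (n-41)^2$, which exceeds $n(n+1)/2$ because $n^2 - 248n + 5043 > 0$ in this range. For large $n$, take instead $k = \lfloor \sqrt n \rfloor$ and $m = \lfloor (n-10)/k \rfloor - 7$. Then
\[  r(n) \ge (1 - 1/k)(n - 10 - 8k)^2 = n^2 - O(n^{3/2}). \qedhere \]
\end{proof}

Our bound is nearly exact for the matrices $\widetilde Z(\epsilon)$, since the network defining them has $M + 2n - 3$ resistors. It does not determine $r(n)$, however. Together with Proposition \ref{prop:upper} it places the limit points of $r(n)/n^2$ between $1$ and $3/2$, and we do not know where in this range they lie. Nor do we know the least $n$ for which Biorci's conjecture fails: it is at least $4$ and at most $210$.

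\appendix

\section{Limits of networks}
\label{sec:limits}

Here we prove Lemma \ref{lem:limit}. Let $N_\nu$ be a convergent sequence with limit $N$, and suppose $a$ and $b$ are nodes whose effective resistance $R_\nu(a,b)$ in $N_\nu$ stays bounded. Let $f_\nu$ solve $\Delta f_\nu = \delta_b - \delta_a$, with $f_\nu = 0$ at $a$ and on the components not containing $a$. Then
\[  0 \le f_\nu \le R_\nu(a,b), \qquad E(f_\nu,f_\nu) = R_\nu(a,b). \]
So every subsequence has a further subsequence along which $f_\nu$ converges to some $f$.

Since the energy is bounded, $\nabla_e f = 0$ whenever $c_e \to \infty$. Thus $f$ is a potential on $N$. Each node of $N$ is a set of nodes of $N_\nu$. Sum the equation $\Delta f_\nu = \delta_b - \delta_a$ over this set. The currents in the contracted resistors cancel, those in the deleted resistors tend to zero, and the others converge. Hence $\Delta f = \delta_b - \delta_a$ in $N$.

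For the first claim of the lemma, take $(a,b)$ to be port $j$. Its effective resistance is the $(j,j)$ entry of $Z_\nu$, which is bounded. The port voltages of $f$ form the $j$th column of $Z$. Doing this for each $j$ shows that the behavior of $N$ contains every pair $(ZI,I)$, so $N$ realizes $Z$.

For the second claim, note that the two nodes are joined in $N_\nu$ by a fixed path whose conductances stay away from zero. So their effective resistance is bounded, and the argument above applies. Every limit point of $R_\nu(a,b)$ then has the form $f(b) - f(a)$, which is the effective resistance in $N$. \qed

\end{document}
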